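\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\title{On the Number of Displacements in Cuckoo Hashing\\ with Arbitrary Hash Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a cuckoo hash table every item has $k$ admissible buckets, and making room for a new item may force other items to move. We ask how many displacements are needed if nothing is assumed about the hash functions, except that the items fit. This is the online assignment problem with replacements. For a table with $N$ slots, the best published bound is $O(\log^2 N)$ amortized displacements per item. For fixed $k$ and buckets with at least $\log^2 N$ slots, we give a randomized algorithm that needs only $O(\log^{3/2} N)$ in expectation. It uses no additional capacity and works up to the last item that fits. If items may be split among their buckets, the same bound is achieved deterministically and for all bucket sizes.
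\end{abstract}

\section{Introduction}

Cuckoo hashing keeps lookups short by restricting every item to a few locations, and it pays for this by moving items during insertions. The scheme is due to Pagh and Rodler~\cite{pr04}. It was extended to $k$ choices per item by Fotakis, Pagh, Sanders and Spirakis~\cite{fpss05}, and to buckets holding several items by Dietzfelbinger and Weidling~\cite{dw07}.

A basic question is whether the mere existence of a valid placement implies that one can be maintained cheaply. For truly random hash functions this is well understood. Building on~\cite{fmm11}, Fountoulakis, Panagiotou and Steger~\cite{fps13} proved that random-walk insertion takes polylogarithmic time at every load below the threshold, and Bell and Frieze~\cite{bf24} reduced the expected time to a constant. These proofs rely on the expansion of random hypergraphs and on a constant gap to the threshold. Bender et al.~\cite{bkkps21} obtained guarantees for two-choice hash families that are only known to admit a valid placement, at the price of a constant factor in space, and asked what can be done with large buckets at high load. In this paper we bound the amortized number of displacements with no assumption on the hash functions, no gap and no additional space.

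The model is as follows. The table consists of a set $V$ of $n$ buckets. Bucket $v$ has an integer capacity $b_v\ge1$. We write $b(X)=\sum_{v\in X}b_v$, and $N=b(V)\ge 3$ is the number of slots. Items $e_1,\dots,e_m$ arrive one at a time, and each is identified with its non-empty set of at most $k$ admissible buckets, where $k\ge2$. The sequence is arbitrary and unknown to the algorithm, but it does not depend on the algorithm's random choices. We assume only that it is \emph{feasible}, that is, all $m$ items can be stored simultaneously. After each arrival, all present items must be stored in admissible buckets without exceeding any capacity. A \emph{displacement} is a move of a stored item to another bucket. Logarithms are natural unless a base is shown, and all implied constants are absolute.

\paragraph{Matchings with Replacements}
For unit capacities this is the online bipartite matching problem with replacements. It was introduced by Grove, Kao, Krishnan and Vitter~\cite{gkkv95}, who showed that $\Theta(m\log m)$ displacements are necessary and sufficient for $k=2$. Chaudhuri, Daskalakis, Kleinberg and Lin~\cite{cdkl09} proved the same upper bound for forests and for random arrival orders, and Bosek, Leniowski, Sankowski and Zych~\cite{blsz14} obtained $O(m^{3/2})$ in general. The best published general bound is due to Bernstein, Holm and Rotenberg.

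\begin{theorem}[\cite{bhr19}]\label{thm:bhr}
For arbitrary capacities, inserting every item along a shortest augmenting path causes $O(m\log^2 m)$ displacements in total.
\end{theorem}

Buchbinder, Gupta, Hathcock, Karlin and Sarkar~\cite{bghks24} recast the proof in terms of market equilibria and extended it to matroid constraints. More is known if there is room to spare. Say that the sequence has \emph{slack} $\delta\in(0,1)$ if, for every $X\subseteq V$, at most $(1-\delta)b(X)$ items have all their choices in $X$. Gupta, Kumar and Stein~\cite{gks14} showed that $O(m/\delta)$ displacements then suffice, and the proof of Theorem~\ref{thm:bhr} gives $O(m\log(2/\delta)\log m)$. Thus one logarithm in Theorem~\ref{thm:bhr} counts how often the slack can halve, and the other is the cost of one halving.

\paragraph{Fewer Displacements}
Our main result replaces the cost of a halving by its square root.

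\begin{theorem}\label{thm:main}
Suppose that $b_v\ge\log^2N$ for all $v\in V$. There is a randomized online algorithm that stores any feasible sequence of $m$ items with at most $k$ choices each, using
\[
O\big(m\sqrt{\log k}\,\log^{3/2}N\big)
\]
displacements in expectation. If the sequence has slack $\delta$, then the same algorithm uses $O\big(m\log(2/\delta)\sqrt{\log k\,\log N}\big)$ displacements in expectation.
\end{theorem}

It is enough that the buckets are well filled on average.

\begin{corollary}\label{cor:general}
For arbitrary capacities, $O\big((m+n\log^2N)\sqrt{\log k}\,\log^{3/2}N\big)$ displacements suffice in expectation.
\end{corollary}

For example, take $k=2$. If the $m\ge n\log^2 n$ edges of a simple graph arrive online, then any feasible prescribed bounds on the out-degrees can be maintained exactly with $O(\log^{3/2}n)$ expected amortized reorientations per edge.

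The core of the proof is a result about items that can be split among their admissible buckets. Here the cost is the total mass that is moved, and no condition on the capacities is needed.

\begin{theorem}\label{thm:split}
For arbitrary capacities, there is a deterministic online algorithm for splittable items that moves a total mass of $O\big(m\sqrt{\log k}\,\log^{3/2}N\big)$ on any feasible sequence. With slack $\delta$, it moves $O\big(m\log(2/\delta)\sqrt{\log k\,\log N}\big)$.
\end{theorem}

When $N$ is polynomial in $m$, Theorems~\ref{thm:main} and~\ref{thm:split} improve on Theorem~\ref{thm:bhr} for all $k=N^{o(1)}$. To our knowledge, no exponent below $2$ was known in either setting, even for $k=2$. For splittable items, Bhattacharya, Buchbinder, Levin and Saranurak~\cite{bbls23} give a guarantee of a different type: they enlarge the capacities and compete with the best offline movement.

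The results have limits. They do not improve Theorem~\ref{thm:bhr} for indivisible items in buckets of constant size, and we do not claim that the exponent $3/2$ is optimal. Also, as in Theorem~\ref{thm:bhr}, we count displacements and not the time needed to compute them.

\paragraph{Outline}
Section~\ref{sec:algorithm} describes the algorithm and derives the results above from a statement about fractional placements, Theorem~\ref{thm:fractional}. The division of the table into levels used there is a dyadic version of the decomposition in~\cite{bhr19}. Proposition~\ref{prop:path} refines the growth arguments of~\cite{fps13} and~\cite{bhr19}. In Section~\ref{sec:fractional} we prove Theorem~\ref{thm:fractional}. We use ascending prices, as in multi-item auctions~\cite{dgs86}, together with the shifted exponential updates familiar from online regularization~\cite{bcn14,bbls23}. The estimate of a flow through the logarithmic scales of its potential, Lemma~\ref{lem:step}, is in the spirit of work on electrical flows by Schild, Rao and Srivastava~\cite{srs18}. Section~\ref{sec:aux} contains the proofs of the auxiliary statements.

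\section{Guided Insertion and its Analysis}\label{sec:algorithm}

\subsection{Orientations \& Levels}

We regard the buckets as vertices and the items as edges of a hypergraph. Different items count as different edges, even if they have the same choices. Let $H_t$ be the hypergraph with edge set $E_t=\{e_1,\dots,e_t\}$, and let $E_t(X)$ be the set of those edges of $H_t$ that are contained in $X$. Feasibility gives $|E_t(X)|\le b(X)$, and in particular $m\le N$. We may also assume that $k\le N$.

An \emph{orientation} $o$ of $H_t$ maps every edge $e$ to a vertex $o(e)\in e$, so that each vertex $v$ receives at most $b_v$ edges. We call $v$ \emph{full} if it receives exactly $b_v$ edges, and \emph{free} otherwise. An \emph{$o$-path} is a sequence $v_0,e'_1,v_1,\dots,e'_r,v_r$ with $r\ge0$, in which the vertices are distinct, $o(e'_i)=v_{i-1}$ and $v_i\in e'_i$. If $v_r$ is free, then moving each $e'_i$ to $v_i$ leaves a slot available in $v_0$.

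A \emph{fractional orientation} $x$ assigns to every edge $e$ a probability vector $x_e=(x_{e,v})_{v\in e}$, so that the \emph{load} $x(v)=\sum_e x_{e,v}$ of each vertex is at most $b_v$. For $U\subseteq e$ we write $x_e(U)=\sum_{v\in U}x_{e,v}$.

Different parts of the table may be crowded to very different degrees. To separate them, put $J=\lfloor\log_2N\rfloor+1$, and for $0\le j\le J$ and $0\le t\le m$ let
\[
\sigma_{j,t}(X)=(1-2^{-j})\,b(X)-|E_t(X)|,\qquad X\subseteq V .
\]
This function is submodular, so the union of its minimizers is a minimizer. We denote it by $X_{j,t}$. Note that $X_{0,t}=V$, and that $X_{j,0}=\emptyset$ for $j\ge1$. The following facts are proved in Section~\ref{ssec:levels}.

\begin{lemma}\label{lem:levels}
The sets $X_{j,t}$ have the following properties.
\begin{enumerate}
\item[(a)] They decrease with $j$ and increase with $t$.
\item[(b)] If $j<J$ and $A\subseteq V\setminus X_{j+1,t}$, then at most $(1-2^{-j-1})b(A)$ edges of $E_t(A\cup X_{j+1,t})$ meet~$A$.
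\item[(c)] If $A\subseteq X_{j,t}$, then at least $(1-2^{-j})b(A)$ edges of $E_t(X_{j,t})$ meet $A$.
\item[(d)] We have $b(X_{j,t})\le 2m$ for $j\ge1$, and $|E_t(X_{J,t})|=b(X_{J,t})$.
\item[(e)] There are at most $2^{1-j}m$ times $t$ with $e_t\subseteq X_{j,t-1}$. For $j=J$ there are none.
\end{enumerate}
\end{lemma}

The \emph{level} of a vertex $v$ at time $t$ is the largest $j$ with $v\in X_{j,t}$. The level of an edge is the smallest level of its vertices. By~(a), levels never decrease. Let $L$ be the number of indices $j$ with $X_{j,m}\ne\emptyset$, so that only the levels $0,\dots,L-1$ ever occur. If the sequence has slack $\delta$, then (c) with $A=X_{j,m}$ shows that $X_{j,m}$ is empty whenever $2^{-j}<\delta$. Hence
\begin{equation}\label{eq:L}
L=O(\log N)\quad\text{always,}\qquad\text{and}\qquad L\le\log_2(2/\delta)\quad\text{with slack }\delta .
\end{equation}

\subsection{Targets and the Insertion Rule}

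Besides the actual orientation $o_t$, the algorithm maintains a fractional orientation $x^t$ of $H_t$. It is a deterministic function of $e_1,\dots,e_t$ and is constructed in Section~\ref{sec:fractional}. When an edge $e$ arrives, we draw independent exponential random variables $\omega_{e,v}$ with mean one, for $v\in e$, and keep them forever. The \emph{target} $y^t(e)$ of $e$ at time $t$ is the vertex that minimizes $\omega_{e,v}/x^t_{e,v}$ among those with $x^t_{e,v}>0$. This is a standard form of correlated sampling, see~\cite{kt02,bns13}. We recall the proof of the next lemma in Section~\ref{ssec:clocks}.

\begin{lemma}\label{lem:clocks}
For fixed $t$ the targets of different edges are independent, and $\prob(y^t(e)=v)=x^t_{e,v}$. Moreover, $\prob(y^t(e)\ne y^{t-1}(e))\le\|x^t_e-x^{t-1}_e\|_1$ for all $e\in E_{t-1}$.
\end{lemma}

The targets need not form an orientation, since they may overload many buckets. We use them only to choose among augmenting paths. A step $v_{i-1},e'_i,v_i$ of a path is \emph{guided} if $v_i$ is the target of $e'_i$, and \emph{unguided} otherwise.

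\begin{center}
\begin{tabular}{c l}
\hline
 & {\bf algorithm} {\sc GuidedInsert}($e_t$)\\
1 & Among the $o_{t-1}$-paths from a vertex of $e_t$ to a free vertex, choose a path\\
 & \hspace{0.6cm} $v_0,e'_1,\dots,e'_r,v_r$ with the fewest unguided steps with respect to $y^{t-1}$;\\
2 & {\bf for} $i=r$ {\bf down to} $1$ {\bf do} move $e'_i$ to $v_i$;\\
3 & Store $e_t$ in $v_0$, and call the resulting orientation $o_t$;\\
4 & Compute $x^t$ and the targets $y^t$;\\
\hline
\end{tabular}
\end{center}

A path as in line~1 exists because the sequence is feasible. Line~4 moves no items.

\subsection{Proof of Theorem~\ref{thm:main}: Counting the Displacements}

We count the two kinds of steps separately. A guided step brings an item to its target. Before the same item can make another guided step, it must make an unguided one or its target must change. Guided steps are therefore controlled by the unguided ones and by the movement of $x^t$.

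For the unguided steps, consider an insertion at level $j$. A shortest augmenting path may have length of order $2^j\log N$. However, the targets approximate $x^t$ with a relative error of order $1/\sqrt{\log N}$, and unguided steps are needed only to correct this error. We will show that $O(2^j\sqrt{\log N})$ of them suffice. The next two subsections state the properties of $x^t$ and $y^t$ on which this rests.

\subsubsection{Slack Properties}

We require the following of a fractional orientation $x$ of $H_t$, where levels refer to time $t$.

\medskip
\noindent{\bf Property $\mathcal S$}:
\begin{enumerate}
\item[1.] If $x_{e,v}>0$, then $e$ and $v$ have the same level.
\item[2.] Every vertex $v$ of level $j<J$ has load $x(v)\le(1-2^{-j-2})\,b_v$.
\end{enumerate}

\begin{theorem}\label{thm:fractional}
For arbitrary capacities, there is a deterministic online rule that produces fractional orientations $x^t$ of $H_t$ with Property~$\mathcal S$ such that
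\[
\sum_{t=1}^m\ \sum_{e\in E_{t-1}}\|x^t_e-x^{t-1}_e\|_1=O\big(Lm\sqrt{\log k\,\log N}\big).
\]
\end{theorem}

The proof is given in Section~\ref{sec:fractional}. Together with~\eqref{eq:L}, this statement already implies Theorem~\ref{thm:split}.

\subsubsection{Concentration Properties}

Let $\eta=4/\sqrt{\log N}$. Fix a time $t$ and a level $j<J$, and put $R=V\setminus X_{j+1,t}$. For a function $g:R\to\{0,1,\dots,n\}$ and an edge $e$ that meets $R$, define
\[
g(e)=\min_{w\in e\cap R}g(w)\qquad\text{and}\qquad U_g(e)=\{w\in e\cap R:\ g(w)>g(e)\}.
\]
We require the following of the targets $y=y^t$, where $x=x^t$.

\medskip
\noindent{\bf Property $\mathcal C$}: For every $j<J$ and every $g$ as above,
\[
\sum_e \mathbf 1\big[y(e)\in U_g(e)\big]\ \le\ \sum_e x_e\big(U_g(e)\big)+\eta\, b(\supp\, g),
\]
where both sums run over the edges of $H_t$ that meet $R$.

\begin{proposition}\label{prop:conc}
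Suppose that $N\ge \exp(16)$ and $b_v\ge\log^2N$ for all $v$. Then, with probability at least $1-2/N$, Property~$\mathcal C$ holds at all times $0\le t<m$.
\end{proposition}

This is shown in Section~\ref{ssec:conc}, and it is the only place where the size of the buckets matters. The two properties have the following consequence. It holds for \emph{every} orientation, so the dependence of $o_t$ on the targets causes no difficulty.

\begin{proposition}\label{prop:path}
Suppose that Properties $\mathcal S$ and $\mathcal C$ hold at time $t$. Let $o$ be any orientation of $H_t$, and let $v$ have level $j<J$. Then there is an $o$-path from $v$ to a free vertex with at most $12\,\eta\,2^j\log N$ unguided steps.
\end{proposition}

We prove this in Section~\ref{ssec:path}.

\subsubsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:general}}

Every insertion displaces fewer than $n\le N$ items, so in both proofs we may assume that $N$ is large.

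Let $T_{\rm g}$ and $T_{\rm u}$ be the total numbers of guided and unguided steps, and let $T_{\rm c}$ be the total number of changes of targets. Consider the number of items that are not stored at their current target. It starts at zero, and every guided step decreases it by one. An unguided step, a change of a target and an arrival each increase it by at most one. Therefore
\begin{equation}\label{eq:account}
T_{\rm g}\le T_{\rm u}+T_{\rm c}+m .
\end{equation}
By Lemma~\ref{lem:clocks} and Theorem~\ref{thm:fractional}, the expectation of $T_{\rm c}$ is $O(Lm\sqrt{\log k\,\log N})$.

Suppose that Property~$\mathcal C$ holds at all times before $m$. Let $j$ be the smallest level of a vertex of $e_t$ at time $t-1$. Then $e_t\subseteq X_{j,t-1}$. By Lemma~\ref{lem:levels}(e) we have $j<J$, and each value of $j$ occurs for at most $2^{1-j}m$ insertions. Proposition~\ref{prop:path}, applied at time $t-1$, now gives
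\[
T_{\rm u}\le\sum_{j=0}^{L-1}2^{1-j}m\cdot12\,\eta\,2^j\log N=96\,Lm\sqrt{\log N}.
\]
The event that Property~$\mathcal C$ fails at some time contributes at most $(2/N)\cdot mN=2m$ to the expectation of $T_{\rm u}$. With~\eqref{eq:account}, the expected number of displacements is $O(Lm\sqrt{\log k\,\log N})$. Theorem~\ref{thm:main} follows from~\eqref{eq:L}.

For Corollary~\ref{cor:general}, add $\lceil4\log^2N\rceil$ imaginary slots to every bucket, and start the sequence with the same number of imaginary items for each bucket, having that bucket as their only choice. These items never move, so the real items respect the original capacities. The enlarged table has at most $N^2$ slots, so Theorem~\ref{thm:main} applies to it. It receives $m+O(n\log^2N)$ items. \qed

\subsection{Proof of Proposition~\ref{prop:path}: Paths with Few Unguided Steps}\label{ssec:path}

Write $x=x^t$, $y=y^t$ and $R=V\setminus X_{j+1,t}$. The set $R$ consists of the vertices of level at most $j$. By Property~$\mathcal S$, every $w\in R$ has load at most $(1-2^{-j-2})b_w$. Moreover, if an edge $e$ meets $R$, then $x_e$ is supported on $R$, and so $y(e)\in R$.

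For $w\in R$, let $d(w)$ be the smallest number of unguided steps on an $o$-path from $v$ to $w$ whose vertices lie in $R$. Set $d(w)=\infty$ if there is no such path. Removing cycles from a walk creates no unguided steps. Hence every edge $e$ with $o(e)\in R$ satisfies
\begin{equation}\label{eq:dist}
d(y(e))\le d(o(e))\qquad\text{and}\qquad d(w)\le d(o(e))+1\quad\text{for all }w\in e\cap R .
\end{equation}
Let $S$ be the set on which $d$ is finite. The edges oriented into $S$ meet $S$ and are contained in $S\cup X_{j+1,t}$. By Lemma~\ref{lem:levels}(b) there are fewer than $b(S)$ of them, so $S$ contains a free vertex. Let $D<n$ be the smallest value of $d$ at a free vertex. We may assume that $D\ge1$.

For $0\le r\le D$ define
\[
S_r=\{w\in R: d(w)<r\},\qquad g_r(w)=\max\{r-d(w),0\},\qquad G_r=\sum_{w\in R}b_w\,g_r(w).
\]
Then $S_r$ is the support of $g_r$, all its vertices are full, and $G_r-G_{r-1}=b(S_r)$ for $r\ge1$.

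Fix $r\ge1$ and write $g=g_r$. If $o(e)\in R$, then~\eqref{eq:dist} shows that $g(o(e))$ is at most $g(y(e))$ and at most $g(e)+1$. Consequently,
\[
g(o(e))\le g(e)+\mathbf 1\big[y(e)\in U_g(e)\big].
\]
Since all vertices of $S_r$ are full, the left-hand sides add up to $G_r$. The right-hand side is non-negative for every edge that meets $R$. Summing it over all these edges and using Property~$\mathcal C$, we obtain
\begin{align*}
G_r&\le\sum_e\Big(g(e)+x_e\big(U_g(e)\big)\Big)+\eta\,b(S_r)\\
&\le\sum_e\sum_{w\in e\cap R}x_{e,w}\,g(w)+\eta\,b(S_r)\ \le\ (1-2^{-j-2})\,G_r+\eta\,b(S_r).
\end{align*}
The second inequality uses that $g$ is integer-valued. With $K=\eta\,2^{j+2}$ we have thus shown that
\[
G_r\le K\,(G_r-G_{r-1})\qquad\text{for all }1\le r\le D .
\]
As $G_0=0$ and $G_1\ge1$, the case $r=1$ gives $K\ge1$. The other cases give $G_{r-1}\le(1-1/K)G_r$. Since $G_D\le N^2$, it follows that
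\[
1\le G_1\le\exp\big(-(D-1)/K\big)\,N^2 .
\]
Hence $D\le1+2K\log N\le3K\log N$, as claimed. \qed

\section{Proof of Theorem~\ref{thm:fractional}: the Movement of $x^t$}\label{sec:fractional}

We treat the levels separately. An edge changes its level fewer than $L$ times, and each change moves it by at most $2$ in the $\ell_1$-norm. This accounts for a movement of at most $2Lm$.

Level $J$ needs no further movement. By Lemma~\ref{lem:levels}(d), every orientation of $H_t$ fills $X_{J,t-1}$ with the edges of $E_{t-1}(X_{J,t-1})$. It therefore maps the edges that reach level $J$ at time $t$ into $X_{J,t}\setminus X_{J,t-1}$. We place them according to one such orientation and never move them again.

For the rest of the section fix a level $j<J$, and put
\[
\eps=2^{-j},\qquad c_v=(1-\eps/4)\,b_v,\qquad \Lambda=\log(k+1).
\]
We must keep the edges of level $j$ on the vertices of level $j$, with loads at most $c_v$ and with total movement $O(m\sqrt{\Lambda\log N})$. To this end each vertex carries a price, and each edge makes a bid; both only increase. We will show that the mass that ever has to be accommodated is $O(\eps m)$, and that the bids increase by $O(\Lambda m/\eps)$ in total. We then show that the square of the movement is at most $O(\log N)$ times the product of these two quantities, in which $\eps$ cancels.

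\subsection{Arrivals and Departures}

Let $V_t$ and $F_t$ be the sets of vertices and edges of $H_t$ that have level $j$. For convenience, set $V_{m+1}=F_{m+1}=\emptyset$. We say that a vertex or edge \emph{enters} at time $t$ if it belongs to these sets at time $t$ but not at time $t-1$, and that it \emph{leaves} in the opposite case. It \emph{stays} if it belongs to them at both times. Since levels never decrease, nothing enters twice. We will use the following observations.
\begin{itemize}
\item[(i)] An edge that stays contains no entering vertex, because it was contained in $X_{j,t-1}$.
\item[(ii)] If an edge $e$ leaves at time $t$, then so do all vertices of $e\cap V_{t-1}$.
\end{itemize}

The entering vertices can be almost filled with entering edges.

\begin{claim}\label{cl:enter}
For each $1\le t\le m$ there are numbers $a_{e,v}\ge0$, defined for the entering edges $e$ and $v\in e$, such that
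\begin{itemize}
\item $a_{e,v}=0$ unless $v$ enters at time $t$,
\item $\sum_v a_{e,v}\le1$ for every entering edge $e$, and
\item $\sum_e a_{e,v}=(1-\eps)b_v$ for every entering vertex $v$.
\end{itemize}
\end{claim}
\begin{proof}
Let $A$ be a set of entering vertices. By Lemma~\ref{lem:levels}(c), at least $(1-\eps)b(A)$ edges of $E_t(X_{j,t})$ meet $A$. These edges have level $j$ at time $t$, and by~(i) they enter at time $t$. The claim follows from the supply-demand form of Hall's theorem.
\end{proof}

Each edge keeps its numbers $a_{e,v}$ for as long as it has level $j$. The second claim expresses that every part of the level has room to spare.

\begin{claim}\label{cl:room}
Let $W\subseteq V_t$, and let $p_v\ge0$ for $v\in W$. Then
\[
\sum_{e\in F_t:\ e\cap V_t\subseteq W}\ \min_{v\in e\cap V_t}p_v\ \le\ (1-\eps/2)\sum_{v\in W}b_vp_v .
\]
\end{claim}
\begin{proof}
For $z\ge0$ let $A_z=\{v\in W:p_v>z\}$. An edge whose term in the sum exceeds $z$ meets $A_z$ and is contained in $A_z\cup X_{j+1,t}$. By Lemma~\ref{lem:levels}(b) there are at most $(1-\eps/2)b(A_z)$ such edges. Now integrate over $z$.
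\end{proof}

\subsection{Prices and Bids}

For an edge $e$ of level $j$ and $v\in e$, define
\[
\xi_{e,v}(z)=\max\Big\{0,\ \Big(a_{e,v}+\frac1{|e|}\Big)\exp(z)-\frac1{|e|}\Big\}
\qquad\text{and}\qquad
\Xi_{e,v}(z)=\int_{-\infty}^z\xi_{e,v}(s)\,ds .
\]
The function $\xi_{e,v}$ is continuous and non-decreasing, it is strictly increasing where it is positive, and $\xi_{e,v}(0)=a_{e,v}$. Given prices $p=(p_v)_{v\in V_t}$, the \emph{bid} $q_{e,t}(p)$ of an edge $e\in F_t$ is the unique number $q$ with
\begin{equation}\label{eq:bid}
\sum_{v\in e\cap V_t}\xi_{e,v}(q-p_v)=1 .
\end{equation}
The summands in~\eqref{eq:bid} describe how $e$ is split at these prices. We will choose the prices by means of the functions
\[
\phi_{e,t}(p)=\max_{q\in\mathbb R}\Big(q-\sum_{v\in e\cap V_t}\Xi_{e,v}(q-p_v)\Big)
\qquad\text{and}\qquad
\Phi_t(p)=\sum_{e\in F_t}\phi_{e,t}(p)-\sum_{v\in V_t}c_vp_v .
\]
The expression in the maximum is concave in $q$, and its unique maximizer is $q_{e,t}(p)$. By~\eqref{eq:bid}, this maximizer is $1$-Lipschitz in $p$ for the maximum norm. The envelope theorem thus shows that $\Phi_t$ is differentiable, with
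\begin{equation}\label{eq:gradient}
\frac{\partial\Phi_t}{\partial p_v}(p)=\sum_{e\in F_t:\ v\in e}\xi_{e,v}\big(q_{e,t}(p)-p_v\big)-c_v .
\end{equation}

For $p\ge0$ we have
\begin{equation}\label{eq:range}
-1\ \le\ \phi_{e,t}(p)\ \le\ q_{e,t}(p)\ \le\ \Lambda+\min_{v\in e\cap V_t}p_v .
\end{equation}
Indeed, $\xi_{e,v}(z)\le a_{e,v}\exp(z)$ for $z\le0$. So $\Xi_{e,v}(-p_v)\le a_{e,v}$, and the choice $q=0$ gives the first inequality. The second holds because $\Xi_{e,v}\ge0$, and the third because $\xi_{e,v}(\Lambda)\ge k/|e|\ge1$.

We can now state the rule. At time $0$ all prices are zero. At time $t$, let $\hat p_v=p^{t-1}_v$ if $v$ stays, and $\hat p_v=0$ if $v$ enters. Let $p^t$ be the lexicographically smallest maximizer of $\Phi_t$ over all $p\ge\hat p$, and set
\[
q^t_e=q_{e,t}(p^t),\qquad x^t_{e,v}=\xi_{e,v}(q^t_e-p^t_v)\qquad\text{for }e\in F_t,\ v\in e\cap V_t .
\]
All other entries of $x^t_e$ are zero. The maximizers form a non-empty compact set, since~\eqref{eq:range} and Claim~\ref{cl:room} with $W=V_t$ give $\Phi_t(p)\le\Lambda|F_t|-(\eps/4)\sum_vb_vp_v$ for $p\ge0$. By~\eqref{eq:gradient}, the first-order conditions at $p^t$ read
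\begin{equation}\label{eq:kkt}
x^t(v)\le c_v\quad\text{for all }v\in V_t,\qquad\text{with equality if }p^t_v>\hat p_v .
\end{equation}
In particular, the rule maintains Property~$\mathcal S$.

Let $Q$ be the sum, over all edges that ever have level $j$, of their last bid before they leave.

\begin{lemma}\label{lem:bids}
We have $Q\le5(\Lambda+1)m/\eps$.
\end{lemma}
\begin{proof}
Let $1\le t\le m+1$. Let $\alpha_t$ and $\beta_t$ be the numbers of edges that enter and leave at time $t$, respectively, and put $P_t=\sum_{v\in V_{t-1}\setminus V_t}b_vp^{t-1}_v$. By~(ii), \eqref{eq:range} and Claim~\ref{cl:room} at time $t-1$,
\begin{equation}\label{eq:leave}
\sum_{e\in F_{t-1}\setminus F_t}\phi_{e,t-1}(p^{t-1})\ \le\sum_{e\in F_{t-1}\setminus F_t}q^{t-1}_e\ \le\ \Lambda\beta_t+(1-\eps/2)P_t .
\end{equation}
We compare $\Phi_t(\hat p)$ with $\Phi_{t-1}(p^{t-1})$. Removing the leaving edges loses at most the right-hand side of~\eqref{eq:leave}, while removing the leaving vertices gains $(1-\eps/4)P_t$. An entering vertex contributes zero, and an entering edge contributes at least $-1$. The term of a staying edge does not decrease, because by~(i) the sum in its definition only loses non-negative summands. Hence
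\[
\Phi_t(p^t)\ \ge\ \Phi_t(\hat p)\ \ge\ \Phi_{t-1}(p^{t-1})+\frac\eps4P_t-\Lambda\beta_t-\alpha_t .
\]
Both $\Phi_0(p^0)$ and $\Phi_{m+1}$ are zero. Summing over $t$ therefore gives $\sum_tP_t\le4(\Lambda+1)m/\eps$. Summing~\eqref{eq:leave} gives $Q\le\Lambda m+\sum_tP_t$, and the lemma follows.
\end{proof}

\subsection{The Movement in One Step}

Fix $1\le t\le m$. We describe the state just before the prices are raised. For $e\in F_t$ and $v\in e\cap V_t$, let
\[
(\hat q_e,\hat x_{e,v})=
\begin{cases}
(q^{t-1}_e,\ x^{t-1}_{e,v}),&\text{if $e$ stays},\\
(0,\ a_{e,v}),&\text{if $e$ enters}.
\end{cases}
\]
In both cases
\begin{equation}\label{eq:before}
\hat x_{e,v}=\xi_{e,v}(\hat q_e-\hat p_v).
\end{equation}
For a staying edge this follows from~(i). For an entering edge, either $v$ enters and $\hat p_v=0$, or $v$ stays and both sides vanish.

By~(ii), a staying vertex has the same load under $\hat x$ as under $x^{t-1}$. An entering vertex has load $(1-\eps)b_v$. Thus $\hat x(v)\le c_v$ for all $v\in V_t$. The mass of $e$ that is not placed by $\hat x$ is $\rho_{e,t}=1-\sum_v\hat x_{e,v}\ge0$, and we write
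\[
\rho_t=\sum_{e\in F_t}\rho_{e,t}=\sum_{v\in V_t}\big(x^t(v)-\hat x(v)\big).
\]

\begin{lemma}\label{lem:mass}
We have $\sum_{t=1}^m\rho_t\le3\eps m$.
\end{lemma}
\begin{proof}
For each vertex $v$ that ever has level $j$, the differences $x^t(v)-\hat x(v)$ telescope to its last load minus $(1-\eps)b_v$. This also holds for $j=0$, where $\eps=1$ and all vertices start with load zero. If $j\ge1$, then all these vertices lie in $X_{j,m}$, so the total is at most $\eps\,b(X_{j,m})\le2\eps m$ by Lemma~\ref{lem:levels}(d). If $j=0$, then the vertices of $X_{1,m}$ contribute at most $b(X_{1,m})\le2m$. The remaining ones contribute their loads at time $m$, which add up to at most $m$.
\end{proof}

Denote the changes in step $t$ by
\[
u_v=p^t_v-\hat p_v,\qquad u_e=q^t_e-\hat q_e,\qquad f_{e,v}=x^t_{e,v}-\hat x_{e,v}.
\]
By construction $u_v\ge0$. Also $u_e\ge0$, because~\eqref{eq:before} gives $\sum_v\xi_{e,v}(\hat q_e-p^t_v)\le\sum_v\hat x_{e,v}\le1$. Put
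\[
Q_t=\sum_{e\in F_t}u_e\qquad\text{and}\qquad M_t=\sum_{e\in F_t}\ \sum_{v\in e\cap V_t}\max\{f_{e,v},0\}.
\]
All bids start at zero, so $\sum_{t=1}^mQ_t=Q$. In particular, $u_e\le Q$. For a staying edge, $x^{t-1}_e$ and $x^t_e$ are both probability vectors, so their distance is twice the sum of the increases of the entries. The staying edges therefore move by at most $2M_t$ in total. The next lemma is the source of the square root in our results.

\begin{lemma}\label{lem:step}
We have $M_t^2\le2\,\rho_t\,(Q_t+1)\log(1+NQ)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:before}, passing from $\hat x_{e,v}$ to $x^t_{e,v}$ adds $u_e-u_v$ to the argument of $\xi_{e,v}$. Hence $f_{e,v}(u_e-u_v)\ge0$.

Let $w_{e,v}=x^t_{e,v}+1/|e|$, and note that $\sum_vw_{e,v}\le2$ for every $e$. If $f_{e,v}>0$, then $u_e>u_v$ and $x^t_{e,v}>0$. The definition of $\xi_{e,v}$ then gives $\hat x_{e,v}+1/|e|\ge w_{e,v}\exp(u_v-u_e)$, and so
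\begin{equation}\label{eq:response}
f_{e,v}\le w_{e,v}\big(1-\exp(u_v-u_e)\big)\le w_{e,v}\,(u_e-u_v).
\end{equation}

Now let $\psi(z)=\log(1+Nz)$. Collecting terms by edges and by vertices, we get
\begin{equation}\label{eq:parts}
\sum_{e,v}f_{e,v}\big(\psi(u_e)-\psi(u_v)\big)
=\sum_e\rho_{e,t}\,\psi(u_e)-\sum_v\big(x^t(v)-\hat x(v)\big)\psi(u_v)
\le\rho_t\,\psi(Q).
\end{equation}
For the inequality, note that $\psi(u_v)>0$ implies $x^t(v)=c_v\ge\hat x(v)$, by~\eqref{eq:kkt}.

Every term on the left of~\eqref{eq:parts} is non-negative, since $\psi$ is increasing. If $f_{e,v}>0$, then the concavity of $\psi$ and~\eqref{eq:response} yield
\[
\psi(u_e)-\psi(u_v)\ \ge\ \frac{u_e-u_v}{u_e+1/N}\ \ge\ \frac{f_{e,v}}{w_{e,v}\,(u_e+1/N)} .
\]
The Cauchy--Schwarz inequality, applied to the pairs with $f_{e,v}>0$, now gives
\[
M_t^2\le\bigg(\sum_{f_{e,v}>0}\frac{f_{e,v}^2}{w_{e,v}(u_e+1/N)}\bigg)\bigg(\sum_{f_{e,v}>0}w_{e,v}(u_e+1/N)\bigg)
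\le\rho_t\,\psi(Q)\cdot2\Big(Q_t+\frac{|F_t|}N\Big).
\]
As $|F_t|\le N$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Each of $m$, $k$ and $1/\eps$ is at most $N$. Lemma~\ref{lem:bids} thus implies that $\log(1+NQ)=O(\log N)$. We sum the bounds of Lemma~\ref{lem:step} over $t$, apply the Cauchy--Schwarz inequality once more, and insert Lemmas~\ref{lem:bids} and~\ref{lem:mass}:
\begin{align*}
\sum_{t=1}^mM_t&\le\Big(2\log(1+NQ)\cdot\sum_{t=1}^m\rho_t\cdot(Q+m)\Big)^{1/2}\\
&=O\Big(\big(\log N\cdot\eps m\cdot\Lambda m/\eps\big)^{1/2}\Big)=O\big(m\sqrt{\log k\,\log N}\big).
\end{align*}
Adding up the at most $L$ levels that occur, and the movement of at most $2Lm$ caused by changes of level, completes the proof.
\end{proof}

\section{Auxiliary Properties of Levels and Targets}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:levels}}\label{ssec:levels}

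Let $\sigma$ and $\sigma'$ be submodular functions with largest minimizers $X$ and $X'$, and suppose that $\sigma'-\sigma$ is non-increasing with respect to inclusion. Then
\[
\sigma'(X\cup X')-\sigma'(X')\le\sigma(X\cup X')-\sigma(X')\le\sigma(X)-\sigma(X\cap X')\le0 .
\]
So $X\cup X'$ minimizes $\sigma'$, and hence $X\subseteq X'$. Both $\sigma_{j,t}-\sigma_{j+1,t}$ and $\sigma_{j,t}-\sigma_{j,t-1}$ are non-increasing, which proves~(a).

Statement (b) is the inequality $\sigma_{j+1,t}(X_{j+1,t})\le\sigma_{j+1,t}(X_{j+1,t}\cup A)$. Statement (c) is the inequality $\sigma_{j,t}(X_{j,t})\le\sigma_{j,t}(X_{j,t}\setminus A)$.

For~(d), apply (c) with $A=X_{j,t}$. If $j\ge1$, this gives $b(X_{j,t})/2\le m$. If $j=J$, then together with feasibility it gives $0\le b(X_{J,t})-|E_t(X_{J,t})|\le2^{-J}N<1$. The difference is an integer, so it is zero.

Statement (e) is trivial for $j=0$. For $j\ge1$, the minimum of $\sigma_{j,t}$ is zero at time $0$ and never increases with $t$. It drops by one whenever $e_t\subseteq X_{j,t-1}$. By feasibility and~(d), its final value is at least $-2^{-j}b(X_{j,m})\ge-2^{1-j}m$. Finally, $X_{J,t-1}$ already contains $b(X_{J,t-1})$ edges of $H_{t-1}$, so it cannot contain $e_t$. \qed

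\subsection{Proof of Lemma~\ref{lem:clocks}}\label{ssec:clocks}

The vectors $x^t_e$ do not depend on the variables $\omega_{e,v}$, so different edges have independent targets. The variables $\omega_{e,v}/x^t_{e,v}$ are independent and exponential with rates $x^t_{e,v}$. Hence $v$ attains the minimum with probability $x^t_{e,v}$.

Let $\lambda_v$ and $\mu_v$ be the smaller and the larger of $x^{t-1}_{e,v}$ and $x^t_{e,v}$, and let $\Delta=\frac12\|x^t_e-x^{t-1}_e\|_1$. Then $\sum_v\lambda_v=1-\Delta$ and $\sum_v\mu_v=1+\Delta$. Suppose that $\lambda_v>0$. Both targets equal $v$ if $\omega_{e,v}/\lambda_v<\omega_{e,w}/\mu_w$ for all $w\ne v$ with $\mu_w>0$. This event has probability
\[
\frac{\lambda_v}{\lambda_v+\sum_{w\ne v}\mu_w}\ \ge\ \frac{\lambda_v}{1+\Delta}.
\]
So the two targets agree with probability at least $(1-\Delta)/(1+\Delta)\ge1-2\Delta$. \qed

\subsection{Proof of Proposition~\ref{prop:conc}}\label{ssec:conc}

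Fix $t$, $j$ and $g$. If $g$ vanishes, there is nothing to prove. Otherwise let $s\ge1$ be the size of its support, and let $B=b(\supp\, g)\ge s\log^2N$. The sets $U_g(e)$ do not depend on the random choices of the algorithm. By Lemma~\ref{lem:clocks}, the left-hand side $Z$ in Property~$\mathcal C$ is therefore a sum of independent indicator variables, with mean $\mu=\sum_ex_e(U_g(e))$.

Every set $U_g(e)$ lies in the support of $g$, and no load exceeds its capacity, so $\mu\le B$. Since $\eta\le1$, Bernstein's inequality yields
\[
\prob(Z>\mu+\eta B)\le\exp\Big(-\frac{\eta^2B^2}{2\mu+2\eta B/3}\Big)\le\exp\Big(-\frac{\eta^2B}3\Big)\le N^{-5s}.
\]
There are at most $n^{2s}\le N^{2s}$ functions $g$ with a support of size $s$, and at most $N^2$ pairs $(t,j)$. Thus Property~$\mathcal C$ fails at some time with probability at most $N^2\sum_{s\ge1}N^{-3s}\le2/N$. \qed

\end{document}
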